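\documentclass[12pt]{amsart}
\usepackage{amssymb}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\renewcommand{\d}{\delta}
\renewcommand{\l}{\lambda}
\renewcommand{\L}{\Lambda}
\renewcommand{\o}{\omega}
\renewcommand{\O}{\Omega}
\newcommand{\D}{\Delta}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\s}{\sigma}
\newcommand{\var}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\x}{\times}
\newcommand{\ot}{\mathbin{\widehat{\otimes}_{\varepsilon}}}
\newcommand{\id}{\mathop{\mathrm{id}}\nolimits}
\newcommand{\ran}{\mathop{\mathrm{ran}}\nolimits}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\fG}{{\mathfrak G}}
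\newcommand{\fM}{{\mathfrak M}}
\newcommand{\bpm}{\begin{pmatrix}}
\newcommand{\epm}{\end{pmatrix}}
\newenvironment{stmt}[1]{\par\bigskip\noindent{\bf #1.}\ \itshape}{\par\bigskip}
\newenvironment{pf}{\par\noindent{\bf {\em Proof.}}\ }{\qed\par\bigskip}

\begin{document}

\title[A Kernel Theorem for Fully Matricial Functions]{A Kernel Theorem for Fully Matricial Functions: \\
the Topological Bialgebras of \\
the Grassmannian Completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The comultiplication of Voiculescu's algebra $\cA(\O)$ of fully matricial analytic functions over a Banach algebra $B$ takes values in a space of functions of two variables, which serves as a substitute for a tensor square.  This space is shown to be the completed injective tensor square of $\cA(\O)$ for every open affine $\O$ when $B$ has the approximation property, and for every Grassmannian resolvent set when $B$ is a nuclear $C^*$-algebra.  Over an arbitrary $C^*$-algebra, the closure of the locally totally bounded functions is a topological bialgebra.  The comultiplication may leave the tensor square in the absence of the approximation property and, on a Grassmannian resolvent set, even in its presence.  The method also shows that the holomorphic functions on any open subset of a Banach space with the approximation property have the approximation property.
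\end{abstract}

\maketitle
\allowdisplaybreaks

\section{Introduction}
\label{sec1}

In \cite{V2} and \cite{V3}, Voiculescu extended the difference quotient bialgebras of open subsets of the Riemann sphere to the situation where the scalars form a unital Banach algebra $B$.  The central result of \cite{V3} is that, for each open fully matricial set $\O$ of the $B$-Grassmannian, the scalar fully matricial analytic functions form a ``topological'' infinitesimal bialgebra $(\cA(\O),\mu,\wt{\p})$ with a coderivation $\L$.  The quotation marks are his, and their reason is given in \cite[5.7]{V3}.  The comultiplication takes values in the space $\cA(\O;\O)$ of functions of two variables, which was not identified with a tensor product.  Maps like $\id \otimes \wt{\p}$ therefore had to be defined by separate formulae.  Our subject here is the missing identification
\[
\cA(\O;\O) = \cA(\O) \ot \cA(\O),
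\]
where all spaces carry the topology of compact convergence and $\ot$ is the completed injective tensor product.  We call it the kernel theorem.

If $\dim B < \infty$, the question is settled by nuclearity.  In the affine case this is the setting of Taylor (\cite{T1}, \cite{T2}), who worked with completed tensor products.  For general $B$, the later accounts of the calculus also use functions of several variables in place of tensors.  This is so for the higher order functions of Kaliuzhnyi-Verbovetskyi and Vinnikov \cite{KV} and for Ito's extension \cite{I2} of \cite{V3} to higher Grassmannians and flag manifolds.  The resulting gap between $\cA(\O)$ and the algebraic notion of \cite{V1} is pointed out in \cite{I1}.

In infinite dimensions there is a difficulty already for commuting variables.  Let $U$ be an open subset of a Banach space with the approximation property.  A finite rank operator close to the identity need not map $U$ into itself, so it does not act on $\cO(U)$.  Aron and Schottenloher \cite{AS} obtained the approximation property of $\cO(U)$, and with it a kernel theorem, under a Runge assumption on the finite-dimensional sections of $U$.  Dineen and Mujica \cite{DM} dealt with all $U$ when the space is separable and has the bounded approximation property.  On the Grassmannian there is the further difficulty that linear operators on $B$ do not act on points at all.

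Our main result requires no Runge, convexity or separability assumption, and no boundedness of the functions.

\begin{stmt}{Theorem}
Let $B$ be a unital Banach algebra and $\O$ an open fully matricial $B$-set of the Grassmannian.  Assume one of the following.
\begin{itemize}
\item[{\em a)}] $B$ has the approximation property and $\O$ is affine.
\item[{\em b)}] $B$ has the approximation property and $\O$ is contained in a resolvent set $\wt{\rho}(\pi;B)$, $\pi \in Gr_1(E)$, where the Banach algebra $E \supset B$ has a bounded $B$-bimodule projection onto $B$.
\item[{\em c)}] $B$ is a nuclear $C^*$-algebra and $\O$ is contained in a resolvent set $\wt{\rho}(\pi;B)$, the Banach algebra $E \supset B$ being arbitrary.
\item[{\em d)}] $B$ is a simple purely infinite nuclear $C^*$-algebra and $\O$ is arbitrary.
\end{itemize}
Then $\cA(\O)$ has the approximation property and
\[
\cA(\O;\dots;\O) = \cA(\O) \ot \dots \ot \cA(\O)
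\]
for any number of variables.  Thus $(\cA(\O),\mu,\wt{\p},\L)$ is an infinitesimal bialgebra with coderivation in the category of complete locally convex spaces with the tensor product $\ot$.
\end{stmt}

In a) and b) the approximation property of $B$ is also necessary for that of $\cA(\O)$, for each nonempty $\O$, and it is equivalent to the kernel theorem with an arbitrary second factor.  Without it, $\wt{\p}f$ may lie outside $\cA(\O) \ot \cA(\O)$ for a polynomial $f$ of degree three.

One would like the approximation property of $B$ to suffice for all $\O$ in the Grassmannian, or at least for all resolvent sets.  We show that this is false.  There are $B \subset E$ and $Y \in E$, where $B$ has the bounded approximation property, such that on $\wt{\rho}(Y;B)$ the range of $\wt{\p}$ is not contained in the tensor square.  In view of a), the failure is caused by the points at infinity.

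For $C^*$-algebras there is also a result which needs no approximation property.  On every uniformly open $\O$, the closure of the locally totally bounded functions is a bialgebra with respect to $\ot$.  This class contains the duality transforms arising from inclusions of $C^*$-algebras.

The main idea is to move a compact set into a finite-dimensional family along a vector field defined on all of $\O$.  The motion itself exists only near the compact set, but the Taylor coefficients of a function along the motion are global fully matricial functions.  On the Grassmannian, suitable vector fields come from analytic projections onto the tautological module.

There are six further sections and an appendix.  Section~\ref{sec2} fixes notation and reduces the kernel theorem to the approximation property of $\cA(\O)$.  The deformation argument is in section~\ref{sec3}.  Cases a) and b), with their converse, are proved in section~\ref{sec4}, and cases c) and d) in section~\ref{sec5}.  Section~\ref{sec6} deals with locally totally bounded functions.  Section~\ref{sec7} contains the counterexamples and the questions we leave open.  In the appendix we give the commutative case, which removes the additional assumptions in the results of \cite{AS} and \cite{DM} quoted above.

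\section{Preliminaries}
\label{sec2}

\subsection{}
\label{sec2.1} We follow the notation of \cite{V3}.  In particular $X^d$ is the dual of a Banach space $X$, and inclusions $B \subset E$ of Banach algebras are unital and closed.  Put $\fG_{m,n} = \fM_{m,n} \otimes \fM_2(B)$, the space of $2m \x 2n$ matrices over $B$, and $\fG_n = \fG_{n,n}$.  We give $\fG_n$ a unital Banach algebra norm.  If $B$ is a $C^*$-algebra, all matrix norms are the $C^*$-norms.

A point $\s \in Gr_n(B)$ will be viewed as the right $B$-submodule of $\bC^n \otimes B^2$ spanned by the second block column $\binom{\b}{\d}$ of an invertible matrix.  An affine point $\b \in \fM_n(B)$ is identified with its graph $\binom{1}{\b}$, as in \cite[5.4]{V3}.  The invertible elements of $\fG_n$ act analytically and transitively on $Gr_n(B)$, and the similarity $s \cdot \s$, $s \in GL(n;\bC)$, is the action of $s \otimes 1$.

A {\em projection onto} $\s$ is an idempotent of $\fG_n$ with range $\s$.  If $p$ is one, then $e \in \fG_n$ is another iff $pe = e$ and $ep = p$.  For idempotents $e,e'$ we have $(1+e'-e)e = e'(1+e-e')$, so that
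\begin{equation}
\label{eq1}
\ran e' = (1+e'-e)\ran e \qquad \mbox{if } \|e'-e\| < 1.
\end{equation}

\subsection{}
\label{sec2.2} Throughout, $\O = (\O_n)_{n \in \bN}$ is a nonempty open fully matricial $B$-set of the Grassmannian.  Thus $\O_n \subset Gr_n(B)$ is open and invariant under similarities, and $\s \oplus \tau \in \O$ iff $\s,\tau \in \O$.  If $Z$ is a Banach space, $\cA(\O,Z)$ is the space of families of analytic maps $F: \O_n \to \fM_n(Z)$ such that
\[
F(\s \oplus \tau) = F(\s) \oplus F(\tau), \qquad F(s \cdot \s) = sF(\s)s^{-1}.
\]
We omit the index $n$ on the components.  For $Z = \bC$ this is $\cA(\O)$.  The space $\cA(\O;\O')$ consists of the families of analytic maps $\O_m \x \O'_n \to \fM_m \otimes \fM_n$ having these properties in each variable, and similarly for more variables.

Given a base point $\s_0 \in \O_m$, we put
\[
D_F(a) = \left. \frac{d}{dt} F((1+ta)\s_0)\right|_{t=0}, \qquad a \in \fG_m.
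\]
Choose an invertible $g \in \fG_m$ which takes the origin to $\s_0$, and let $p_0 = g(I_m \otimes e_{11})g^{-1}$.  Then $a \to (1+a)\s_0$, for $a \in (1-p_0)\fG_mp_0$, is a chart in which the differential of $F$ is $D_F$.  Taking suitable columns $\xi_0,\xi_1$ of $g$ and rows $\eta_0,\eta_1$ of $g^{-1}$, we have
\begin{equation}
\label{eq2}
\xi_0b\eta_0 \in (1-p_0)\fG_mp_0, \qquad \eta_1(\xi_0b\eta_0)\xi_1 = b \qquad (b \in B).
\end{equation}

\subsection{}
\label{sec2.3} We recall the argument of \cite[5.2--5.4]{V3}.  Let $\s_1,\dots,\s_r \in \O$ and let $u$ be block upper triangular with identity diagonal blocks.  A similarity $s$ which is scalar on each block fixes $\s_1 \oplus \dots \oplus \s_r$, and $sus^{-1}$ can be made close to $1$.  Hence $u(\s_1 \oplus \dots \oplus \s_r) \in \O$, and the value of $F$ at this point is block upper triangular with diagonal blocks $F(\s_j)$.  For $r = 2$ its off-diagonal block is linear in $h = u_{12}$ and will be denoted $\D F(\s_1,\s_2)[h]$.  The comultiplication $\wt{\p}f(\s;\tau) = \sum_i A_i \otimes C_i$ is determined by
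\begin{equation}
\label{eq3}
\sum_i A_itC_i = \D f(\s,\tau)[t \otimes e_{21}], \qquad t \in \fM_{m,n}.
\end{equation}
We also have
\begin{equation}
\label{eq4}
\D F(\s_0,\s_0)[a] = D_F(a).
\end{equation}
Indeed, $\s_0 \oplus \s_0$ is fixed by $s = \bpm 1 & t^{-1} \\ 0 & 1 \epm$, so that
\[
s \cdot (\s_0 \oplus (1+ta)\s_0) = \bpm 1 & a \\ 0 & 1+ta \epm (\s_0 \oplus \s_0).
\]
The $(1,2)$-block of $F$ at this point is $t^{-1}(F((1+ta)\s_0) - F(\s_0))$, and we let $t \to 0$.

\subsection{The topologies}
\label{sec2.4}

We give $\cA(\O)$ the seminorms $\|f\|_K = \sup_{\s \in K}\|f(\s)\|$, where $K$ is a compact subset of some $\O_n$.  They form a directed family, since $\|f\|_{K \oplus K'} = \max(\|f\|_K,\|f\|_{K'})$.  For several variables we use products of compact sets.  All these spaces are complete.  By $A_K$ we denote the closure in $C(K,\fM_n)$ of the restrictions of elements of $\cA(\O)$.  If $L \subset \cA(\O)$ is compact, then $L$ is equicontinuous on each $\O_n$, by Ascoli's theorem applied to convergent sequences in $\O_n$.

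The injective tensor product respects subspaces, and
\[
C(K,\fM_m) \ot C(K',\fM_n) \simeq C(K \x K',\fM_m \otimes \fM_n).
\]
Hence {\em $\cA(\O) \ot \cA(\O')$ is the closure of $\cA(\O) \otimes \cA(\O')$ in $\cA(\O;\O')$}, and likewise for more factors.

By (\ref{eq3}) and the Cauchy inequalities, the maps $\wt{\p}$, $\L$ and the maps $\id \otimes \wt{\p}$, $\wt{\p} \otimes \id$ of \cite[5.7]{V3} are continuous.  So are the multiplication $\mu: \cA(\O;\O) \to \cA(\O)$ and, when it is defined, the involution.  On elementary tensors they act as the notation suggests.  Therefore, {\em once $\wt{\p}$ is known to take values in $\cA(\O) \ot \cA(\O)$, the identities proved in {\em \cite{V3}} are the axioms of an infinitesimal bialgebra with coderivation, or with coderivation and involution, with respect to $\ot$.}

\subsection{The approximation property}
\label{sec2.5}

A complete locally convex space has the approximation property if the identity is a limit, uniformly on compact sets, of continuous operators of finite rank.  The next lemma is the usual application of this property \cite{G}.

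\begin{stmt}{Lemma}
If $\cA(\O)$ has the approximation property, then $\cA(\O;\O') = \cA(\O) \ot \cA(\O')$ for every open fully matricial set $\O'$ over any unital Banach algebra, and $\cA(\O;\dots;\O) = \cA(\O) \ot \dots \ot \cA(\O)$.
\end{stmt}

\begin{pf}
For $G \in \cA(\O;\O')$ write $G(\s;\tau) = \sum_{k,l} G^{\tau}_{kl}(\s) \otimes e_{kl}$.  The {\em slices} $G^{\tau}_{kl}$ are in $\cA(\O)$ and depend continuously on $\tau$.  As $\tau$ runs over a compact set $K'$, they form a compact set $L$.  Given $K$ and $\e > 0$, choose $T = \sum_j \l_j(\cdot)f_j$ of finite rank with $\|Tf-f\|_K \le \e$ on $L$.  Each $\l_j$ is integration against a matrix of measures on a compact set.  Hence $g_j(\tau) = \sum_{k,l}\l_j(G^{\tau}_{kl})e_{kl}$ is analytic and defines an element of $\cA(\O')$.  On $K \x K'$ each entry of $G - \sum_j f_j \otimes g_j$ is at most $\e$ in modulus.  The same argument applies when $\tau$ stands for several variables, and the last assertion follows by induction.
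\end{pf}

We will also use Grothendieck's criterion (\cite[Thm.~1.e.4]{LT}).  If a Banach space $X$ fails the approximation property, there are null sequences $x_i \in X$, $y_i \in X^d$ and $(c_i) \in \ell^1$ such that $\sum_i c_iy_i(x)x_i = 0$ for all $x \in X$, while $\sum_i c_iy_i(x_i) = 1$.  Consequently
\begin{equation}
\label{eq5}
\sum_i c_iy_i(x_i) = 1, \qquad \sum_i c_i\var(x_i)\psi(y_i) = 0 \quad (\var \in X^d,\ \psi \in X^{dd}).
\end{equation}
After rescaling, $\sup_i\|x_i\|$ may be taken as small as we wish.

\section{Deformation along fully matricial vector fields}
\label{sec3}

\subsection{}
\label{sec3.1} An element $h \in \cA(\O,\fM_2(B))$ defines a vector field, tangent at $\s$ to the curve $(1+\l h(\s))\s$.  The field depends only on the restriction of $h(\s)$ to the module $\s$, so it may be small when $h(\s)$ is not.

\begin{stmt}{Lemma}
Let $f \in \cA(\O)$, let $K \subset \O_n$ be compact and let $0 < r < 1$ and $M$ be such that $(1+k)\s \in \O_n$ and $\|f((1+k)\s)\| \le M$ whenever $\s \in K$, $k \in \fG_n$, $\|k\| < r$.  Let $h \in \cA(\O,\fM_2(B))$ and assume that for each $\s \in K$ there is $k_{\s} \in \fG_n$, $\|k_{\s}\| \le r/2$, which agrees with $h(\s)$ on the module $\s$.  Then the function $\s \to f((1+k_{\s})\s)$ is in $A_K$.
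\end{stmt}

\begin{pf}
At every point $\s$ of $\O$, of any size, put
\[
g_j(\s) = \left. \frac{1}{j!}\frac{d^j}{d\l^j} f((1+\l h(\s))\s)\right|_{\l = 0}.
\]
The function being differentiated is analytic in $(\l,\s)$ near $\{0\} \x \O$, so $g_j$ is analytic.  The map $\s \to (1+\l h(\s))\s$ commutes with direct sums and similarities.  Hence $g_j \in \cA(\O)$.

For $\s \in K$ and small $\l$ we have $(1+\l h(\s))\s = (1+\l k_{\s})\s$.  Thus the $g_j(\s)$ are the Taylor coefficients of $f((1+\l k_{\s})\s)$, which is analytic and bounded by $M$ for $|\l| < 2$.  It follows that $\|g_j\|_K \le M2^{-j}$ and that $\sum_j g_j$ converges uniformly on $K$ to the function in the statement.
\end{pf}

\subsection{}
\label{sec3.2} Note that in the following definition the tensor product is algebraic, so that $q$ takes values in $\fM_n \otimes V$ for a finite-dimensional subspace $V \subset \fM_2(B)$.

\bigskip
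\noindent
{\bf Definition.} The set $\O$ is {\em approximately split} if for each compact $K \subset \O_n$ there is a constant $C$ with the following property.  For every $\d > 0$ there are $q \in \cA(\O) \otimes \fM_2(B)$ and projections $e_{\s}$ onto $\s$, for $\s \in K$, such that $\|e_{\s}\| \le C$ and $\|q(\s) - e_{\s}\| \le \d$.

\begin{stmt}{Theorem}
If $\O$ is approximately split, then $\cA(\O)$ has the approximation property.
\end{stmt}

\begin{pf}
Let $K \subset \O_n$ and $L \subset \cA(\O)$ be compact and let $\e > 0$.  By equicontinuity there is $0 < r < 1$ so that
\begin{equation}
\label{eq6}
(1+k)\s \in \O_n, \qquad \|f((1+k)\s) - f(\s)\| \le \e
\end{equation}
whenever $\s \in K$, $f \in L$ and $\|k\| < r$.

\medskip
\noindent
{\bf Step 1.} {\em We move $K$ into a finite-dimensional family.}  Let $S$ be the union of the open disks of radius $1/4$ around $0$ and $1$.  Let $\chi$ be $0$ near the first closed disk and $1$ near the second.  Take $C$ from the definition, put $R = 4(2C+1)$, and choose $q$ and $e_{\s}$ for $\d = r/(4R^2)$.  If $z \notin S$, then
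\[
(z-e_{\s})^{-1} = z^{-1}(1-e_{\s}) + (z-1)^{-1}e_{\s}
\]
has norm at most $R$, so that $\|(z-q(\s))^{-1}\| \le 2R$.  Hence the Riesz idempotent $\chi(q(\s))$ is defined and the resolvent identity gives
\[
\|\chi(q(\s)) - e_{\s}\| \le R^2\d = r/4.
\]
By (\ref{eq1}) and (\ref{eq6}),
\[
\psi(\s) = \ran\chi(q(\s)) = (1 + \chi(q(\s)) - e_{\s})\s
\]
is a point of $\O_n$, and $\|f \circ \psi - f\|_K \le \e$ for $f \in L$.  Formula (\ref{eq1}) also shows that $\theta(x) = \ran\chi(x)$ is an analytic map into $\O_n$ on some open neighborhood $W$ of $q(K)$ in the finite-dimensional space $\fM_n \otimes V$.  On $K$ we have $\psi = \theta \circ q$.

\medskip
\noindent
{\bf Step 2.} {\em We have $f \circ \psi \in A_K$ for $f \in L$.}  By Runge's theorem there are polynomials $\chi_j$ converging to $\chi$ uniformly on $\overline{S}$.  Then $\chi_j(q(\s)) \to \chi(q(\s))$ uniformly on $K$.  The function $h_j = \chi_j(q) - 1$ is in $\cA(\O,\fM_2(B))$.  On the module $\s$, the matrix $h_j(\s)$ agrees with $k_{j,\s} = \chi_j(q(\s)) - e_{\s}$, whose norm is at most $r/2$ for large $j$.  By Lemma~\ref{sec3.1}, the function $\s \to f((1+k_{j,\s})\s)$ is in $A_K$.  By (\ref{eq6}) and the Cauchy inequalities, $k \to f((1+k)\s)$ is Lipschitz on $\|k\| \le r/2$, uniformly in $\s \in K$.  So these functions converge to $f \circ \psi$ uniformly on $K$.

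\medskip
\noindent
{\bf Step 3.} {\em We construct the operator.}  Let $W_0$ be an open neighborhood of $q(K)$ with compact closure in $W$.  The map $Jf = f \circ \theta|_{W_0}$ is continuous from $\cA(\O)$ to the Hilbert space of square integrable analytic $\fM_n$-valued functions on $W_0$.  On that space $\sup_{q(K)}\|g\| \le c\|g\|_2$ for some $c > 0$.

Choose $f_1,\dots,f_N \in L$ so that the $Jf_i$ form an $(\e/c)$-net in $JL$.  The orthogonal projection of $Jf$ onto their span can be written $\sum_i\l_i(f)Jf_i$, with continuous linear functionals $\l_i$ on $\cA(\O)$.  Then
\[
\Big\|f \circ \psi - \sum_i \l_i(f)\,f_i \circ \psi\Big\|_K \le \e \qquad (f \in L).
\]
The $\l_i$ are bounded on $L$.  By Step~2 we can find $g_i \in \cA(\O)$ such that $\sum_i|\l_i(f)|\,\|g_i - f_i \circ \psi\|_K \le \e$ for $f \in L$.  The operator $Tf = \sum_i\l_i(f)g_i$ then satisfies $\|Tf-f\|_K \le 3\e$ on $L$.
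\end{pf}

\section{Affine sets and resolvent sets with an expectation}
\label{sec4}

\subsection{}
\label{sec4.1} Let $B \subset E$ and $\pi \in Gr_1(E)$.  A point $\s \in Gr_n(B)$ is in $\wt{\rho}_n(\pi;B)$ iff the $E$-module $\s E$ it generates is a complement of $\pi^{\oplus n}$.  Let $P(\s)$ be the projection onto $\s E$ along $\pi^{\oplus n}$.  If $\s$ is spanned by $\binom{\b}{\d}$ and $(x\ y)$ is the first row of the inverse of a matrix representing $\pi$, then by \cite[Lemma~9.4]{V3}
\[
P(\s) = \bpm \b \\ \d \epm (x\b + y\d)^{-1} \bpm x & y \epm,
\]
where $x,y$ stand for $I_n \otimes x$, $I_n \otimes y$.  Thus $P \in \cA(\wt{\rho}(\pi;B),\fM_2(E))$, and its $(1,2)$-entry is the Grassmannian resolvent $\wt{\cR}(\pi;B)$.  For any projection $p$ onto $\s$ we have
\begin{equation}
\label{eq7}
pP(\s) = P(\s), \qquad P(\s)p = p.
\end{equation}
With the notation of \ref{sec2.2}, differentiate $P((1+ta)\s_0)(1+ta)p_0 = (1+ta)p_0$ and multiply on the left by $1-p_0$.  This gives
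\begin{equation}
\label{eq8}
(1-p_0)D_P(a)p_0 = (1-p_0)ap_0.
\end{equation}

\subsection{}
\label{sec4.2} By an {\em expectation} we mean a bounded $B$-bimodule map $\Phi: E \to B$ with $\Phi(1) = 1$.  Maps like $\Phi$ will be applied to matrices entrywise.

\begin{stmt}{Theorem}
Assume $\O$ is affine or, more generally, that $\O \subset \wt{\rho}(\pi;B)$ where $\pi \in Gr_1(E)$ and there is an expectation $\Phi: E \to B$.  The following are equivalent:
\begin{itemize}
\item[{\em (i)}] $B$ has the approximation property.
\item[{\em (ii)}] $\cA(\O)$ has the approximation property.
\item[{\em (iii)}] $\cA(\O;\O') = \cA(\O) \ot \cA(\O')$ for every open fully matricial set $\O'$ over any unital Banach algebra.
\end{itemize}
\end{stmt}

\begin{pf}
The affine space is $\wt{\rho}(\pi;B)$ for $E = B$ and $\pi$ spanned by $\binom{0}{1}$, so the first assumption is a special case of the second.  Put $e = \Phi(P) \in \cA(\O,\fM_2(B))$.  The relations (\ref{eq7}) and (\ref{eq8}) pass from $P$ to $e$.  In particular $e(\s)$ is a projection onto $\s$.

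(i) $\Rightarrow$ (ii).  If $K \subset \O_n$ is compact, the entries of the $e(\s)$, $\s \in K$, form a compact subset of $B$.  Let $u: B \to B$ be of finite rank and close to the identity on this set.  Taking $q = u(e)$, $e_{\s} = e(\s)$ and $C = \sup_K\|e\|$, we see that $\O$ is approximately split.  Theorem~\ref{sec3.2} applies.

(ii) $\Rightarrow$ (iii) is Lemma~\ref{sec2.5}.

(iii) $\Rightarrow$ (i).  Suppose (i) fails and take $c_i,x_i,y_i$ as in (\ref{eq5}) for $X = B$, with the $x_i$ small.  Let $B' = \bC 1 \oplus B^d$, where the product on $B^d$ is zero, and let $\O' = \fM(B')$ be the whole affine space.  With the notation of \ref{sec2.2}, define $\ell: \cA(\O;\O') \to \fM_m$ by
\[
\ell(G) = \sum_i c_i \left.\frac{\p^2}{\p s\,\p t} G((1+s\xi_0x_i\eta_0)\s_0;\,ty_i)\right|_{s=t=0}.
\]
The points occurring here for $|s|,|t| \le 1$ form a compact subset of $\O_m \x \O'_1$, so $\ell$ is continuous.  By (\ref{eq5}) it vanishes on elementary tensors.  Hence $\ell = 0$ by (iii).

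Let $\g(b,\l 1 + y) = y(b)$.  For $z \in \cA(\O,B)$, apply $\ell$ to
\[
G(\s;\b') = \sum \g(z(\s)_{jk},\b'_{j'k'})\,e_{jk} \otimes e_{j'k'}.
\]
We find that $\sum_i c_iy_i(Tx_i) = 0$ for each of the operators $Tb = D_z(\xi_0b\eta_0)_{jk}$ on $B$.  On the other hand, (\ref{eq2}) and (\ref{eq8}) give
\[
b = \eta_1(1-p_0)D_e(\xi_0b\eta_0)p_0\xi_1.
\]
So $\id_B$ is a finite sum of such operators $T$, where each $z$ is one of the four $B$-valued components of $e$, multiplied on both sides by elements of $B$.  This gives $\sum_i c_iy_i(x_i) = 0$, a contradiction.
\end{pf}

\noindent
{\bf Remark.} The theorem applies to the resolvent sets arising in any $B$-valued $C^*$-probability space.  It also applies to the universal sets $\wt{\rho}(u;B)$ and $\wt{\rho}(\chi;B)$ of \cite[\S 12]{V3}, which contain all the mixed unit balls and all the mixed half-planes respectively.  In that case one can take for $\Phi$ the homomorphism which fixes $B$ and sends $u$ to $1$.

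\section{Nuclear $C^*$-algebras}
\label{sec5}

For nuclear $B$ no expectation is needed.  We will manufacture a substitute for $P$ out of the second differences of a single function.  In the affine case these are the second order difference-differential operators of \cite{KV}.

\subsection{A projection with values in a bimodule}
\label{sec5.1}

Fix $F \in \cA(\O,Z)$ and $\s_0 \in \O_m$.  Let $X$ be the Banach space of bounded bilinear maps $x(\xi,\eta) \in \fM_m(Z)$, where $\xi$ is a column and $\eta$ a row of length $2m$ over $B$.  It is a Banach $B$-bimodule under
\[
(bxb')(\xi,\eta) = x(\xi b,b'\eta).
\]
The element $\o \in X$ defined by $\o(\xi,\eta) = D_F(\xi\eta)$ satisfies $b\o = \o b$ for $b \in B$.

\begin{stmt}{Lemma}
There is $Q \in \cA(\O,\fM_2(X))$ such that, for every $\s \in \O$ and every projection $p = (p_{ij})$ onto $\s$,
\[
pQ(\s) = Q(\s), \qquad Q(\s)p = (p_{ij}\o).
\]
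\end{stmt}

\begin{pf}
For $\s \in \O_n$, $\xi \in \fG_{m,n}$, $\eta \in \fG_{n,m}$ and $a \in \fG_m$, put
\[
u(\xi,\eta,a) = \bpm 1 & \xi & a \\ 0 & 1 & \eta \\ 0 & 0 & 1 \epm, \qquad \Sigma = \s_0 \oplus \s \oplus \s_0.
\]
Let $c(\xi,\eta,a)$ be the $(1,3)$-block of $F(u(\xi,\eta,a)\Sigma)$, which is an entire function by \ref{sec2.3}.  The similarity $\mathrm{diag}(s,1,t^{-1})$ gives $c(s\xi,t\eta,sta) = st\,c(\xi,\eta,a)$.  So the Taylor series of $c$ consists of a term linear in $a$ and a term bilinear in $(\xi,\eta)$.  When $\xi = \eta = 0$ the point $\s$ splits off as a direct summand, and (\ref{eq4}) identifies the linear term.  Hence
\[
c(\xi,\eta,a) = D_F(a) - \G_{\s}(\xi,\eta)
\]
with $\G_{\s}$ bilinear.  Since $c$ is jointly analytic in $\s,\xi,\eta$, the map $\s \to \G_{\s}$ is locally bounded and pointwise analytic.  It is therefore analytic in the norm of bilinear maps.

If $\xi$ vanishes on $\s$, then $u(\xi,0,0)\Sigma = \Sigma$.  From $u(\xi,\eta,0) = u(0,\eta,0)u(\xi,0,0)$ we then get $c(\xi,\eta,0) = c(0,\eta,0) = 0$.  If the range of $\eta$ lies in $\s$, then $u(0,\eta,0)\Sigma = \Sigma$.  From $u(\xi,\eta,\xi\eta) = u(\xi,0,0)u(0,\eta,0)$ we then get $c(\xi,\eta,\xi\eta) = c(\xi,0,0) = 0$.  Thus, for all $\xi$ and $\eta$,
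\begin{equation}
\label{eq9}
\G_{\s}(\xi(1-p),\eta) = 0, \qquad \G_{\s}(\xi,p\eta) = D_F(\xi p\eta).
\end{equation}

A similarity acting in the middle block gives $\G_{s \cdot \s}(\xi,\eta) = \G_{\s}(\xi s,s^{-1}\eta)$.  Moreover
\[
\G_{\s \oplus \s'}\left( (\xi\ \ \xi'), \bpm \eta \\ \eta' \epm\right) = \G_{\s}(\xi,\eta) + \G_{\s'}(\xi',\eta').
\]
By bilinearity and symmetry it suffices to check this in two cases, with $a = 0$.  If $\xi' = \eta' = 0$, then $\s'$ splits off as a direct summand.  If $\xi' = \eta = 0$, the two copies of $\s_0$ lie in different direct summands and the corner of $F$ vanishes.

Splitting $\xi$ into columns $\xi_i$ and $\eta$ into rows $\eta_j$, write $\G_{\s}(\xi,\eta) = \sum_{i,j}Q(\s)_{ij}(\xi_i,\eta_j)$ with $Q(\s) \in \fM_{2n}(X)$.  For $g,g' \in \fG_n$, the matrix $gQ(\s)g'$ corresponds in this way to $\G_{\s}(\xi g,g'\eta)$.  The preceding paragraph says that $Q$ is fully matricial, and (\ref{eq9}) gives the two relations.
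\end{pf}

\subsection{From the bimodule to Hilbert space}
\label{sec5.2}

We will use two facts about a pure state $\psi$ of a unital $C^*$-algebra $B$.  By excision \cite[Prop.~2.2]{AAP}, there is a net of positive elements $a_{\iota}$ of norm one with $\|a_{\iota}ba_{\iota} - \psi(b)a_{\iota}^2\| \to 0$ for all $b \in B$.  By Kadison's transitivity theorem, every unit vector of the GNS space $\cH_{\psi}$ is of the form $v\zeta$, where $v \in B$ is unitary and $\zeta$ is the cyclic vector.

\begin{stmt}{Lemma}
Let $B$ be a unital $C^*$-algebra, $X$ a unital Banach $B$-bimodule with $\|bxb'\| \le \|b\|\|x\|\|b'\|$, and $\o \in X$.  Assume that $b\o = \o b$ and $\|b\o\| \ge c\|b\|$ for all $b \in B$, where $c > 0$.  Then there are a faithful unital representation $B \subset \cB(\cH)$ and a bounded $B$-bimodule map $\Theta: X \to \cB(\cH)$ with $\Theta(\o) = 1$.
\end{stmt}

\begin{pf}
Let $\psi$ be a pure state.  Choose $\var_{\iota} \in X^d$ with $\var_{\iota}(a_{\iota}^2\o) = 1$ and $\|\var_{\iota}\| \le c^{-1}$.  Let $\var$ be a weak$^*$ cluster point of the functionals $x \to \var_{\iota}(a_{\iota}xa_{\iota})$.  Then $\|\var\| \le c^{-1}$ and $\var(b\o) = \psi(b)$.  If $\psi(b^*b) = 0$, then $\|ba_{\iota}\| \to 0$, so that $\var(xb) = \var(b^*x) = 0$ for all $x$.  Hence
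\[
\langle \Theta_{\psi}(x)b\zeta,b'\zeta\rangle = \var(b'^*xb)
\]
is a well-defined sesquilinear form on $\cH_{\psi}$.  Taking $b,b'$ unitary, we see that its norm is at most $c^{-1}\|x\|$.  Clearly $\Theta_{\psi}$ is a bimodule map and $\Theta_{\psi}(\o) = 1$.  Take the direct sum over all pure states.
\end{pf}

\subsection{}
\label{sec5.3} We call $\O$ {\em nondegenerate} if there are a Banach space $Z$ and $F \in \cA(\O,Z)$ whose differential is bounded below at one point of $\O$.  By (\ref{eq8}), {\em every $\O$ contained in a resolvent set is nondegenerate.}

\begin{stmt}{Theorem}
Let $B$ be a unital nuclear $C^*$-algebra.  If $\O$ is nondegenerate, or if $B$ is simple and purely infinite, then $\cA(\O)$ has the approximation property.
\end{stmt}

\begin{pf}
Suppose first that $F$ and $\s_0$ can be chosen in \ref{sec5.1} so that
\begin{equation}
\label{eq10}
\|b\o\| \ge c\|b\| \qquad (b \in B)
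\end{equation}
for some $c > 0$.  We show that $\O$ is approximately split.  By the two lemmas, $P = \Theta(Q)$ is an element of $\cA(\O,\fM_2(\cB(\cH)))$ satisfying (\ref{eq7}).

Since $B$ is nuclear, $\id_B$ is a pointwise norm limit of compositions of unital completely positive maps $B \to \fM_k \to B$ (see \cite{BO}).  Extend the first map of each pair by Arveson's theorem.  We get unital completely positive maps $\Phi_{\iota}: \cB(\cH) \to B$ of finite rank with $\Phi_{\iota}(b) \to b$ for $b \in B$.  Put $q_{\iota} = \Phi_{\iota}(P) \in \cA(\O) \otimes \fM_2(B)$.

Let $K \subset \O_n$ be compact and let $p = p_{\s}$ be the self-adjoint projection onto $\s \in K$.  It equals $w(w^*w)^{-1}w^*$ for a block column $w$ spanning $\s$, so it depends continuously on $\s$.  Hence $\Phi_{\iota}(p) \to p$ uniformly on $K$.  By Stinespring's theorem, both $\Phi_{\iota}(px) - \Phi_{\iota}(p)\Phi_{\iota}(x)$ and $\Phi_{\iota}(xp) - \Phi_{\iota}(x)\Phi_{\iota}(p)$ have norm at most
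\[
\|\Phi_{\iota}(p) - \Phi_{\iota}(p)^2\|^{1/2}\|x\|.
\]
Taking $x = P(\s)$, we find that $(1-p)q_{\iota}(\s) \to 0$ and $q_{\iota}(\s)p - p \to 0$ uniformly on $K$.  Now $e_{\s} = p + pq_{\iota}(\s)(1-p)$ is a projection onto $\s$ of norm at most $1 + \sup_K\|P\|$, and
\[
q_{\iota}(\s) - e_{\s} = (1-p)q_{\iota}(\s) + p(q_{\iota}(\s)p - p).
\]
Thus $\O$ is approximately split and Theorem~\ref{sec3.2} applies.

If $\O$ is nondegenerate, (\ref{eq10}) follows from (\ref{eq2}), because $(b\o)(\xi_0,\eta_0) = D_F(\xi_0b\eta_0)$.

Let now $B$ be simple and purely infinite.  If $f \in \cA(\O)$ has zero differential everywhere, it is constant on similarity orbits, so that all its values are scalar matrices.  Applying this at $\s \oplus \tau$ shows that $f$ is a constant.  So either $\cA(\O)$ is one-dimensional, and there is nothing to prove, or we can choose $F \in \cA(\O)$ and $\s_0$ with $D_F \ne 0$, that is with $\o \ne 0$.  Let $\|b\| = 1$.  By \cite[Thm.~V.5.5]{D} there is $v \in B$ with $v^*b^*bv = 1$ and $\|v\|^2 \le 2$.  Then $\o = v^*b^*(b\o)v$, so $\|b\o\| \ge \|\o\|/2$ and (\ref{eq10}) holds.
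\end{pf}

Theorems~\ref{sec4.2} and \ref{sec5.3}, together with \ref{sec2.4} and Lemma~\ref{sec2.5}, prove the theorem stated in the introduction.

\section{Locally totally bounded functions over any $C^*$-algebra}
\label{sec6}

\subsection{}
\label{sec6.1} In this section $B$ is an arbitrary unital $C^*$-algebra and $\O$ is {\em uniformly open}.  This means that for each $\s \in \O$ there is $0 < r < 1$ such that $(1+k)\s^{\oplus N} \in \O$ for all $N$ and all $\|k\| < r$.  A function $f \in \cA(\O)$ is {\em locally totally bounded} if for each $\s$ the radius $r$ can be chosen so that $f$ is bounded at these points, uniformly in $N$ and $k$.  This is the Grassmannian form of the uniform analyticity of \cite{KV}.

These functions form a subalgebra $\cA_u(\O)$.  It is invariant under $\L$ by the Cauchy inequalities.  If $\O = \O^*$ it is invariant under the involution, since $(g\s)^* = Wg^{*-1}W^{-1}\s^*$ for a scalar unitary $W$ (\cite[9.1]{V3}).

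If $B \subset E$ are $C^*$-algebras and $\s \in \wt{\rho}_n(\pi;B)$, then $1 + kP(\s)$ agrees with $1+k$ on $\s$ and with $1$ on $\pi^{\oplus n}$.  So for $\|k\|\|P(\s)\| < 1$ we have $(1+k)\s \in \wt{\rho}_n(\pi;B)$ and
\[
P((1+k)\s) = (1+k)P(\s)(1+kP(\s))^{-1}.
\]
Hence $\wt{\rho}(\pi;B)$ is uniformly open.  Since bounded functionals are completely bounded, all the duality transforms $\cU(\var)$ of \cite[6.3]{V3} are locally totally bounded.

\subsection{}
\label{sec6.2} The role of the approximation property will be taken by factorization through Hilbert space.  The use of divided differences as Schur multipliers is familiar from perturbation theory \cite{Pe}.  Near the origin and in finitely many variables, a factorization can also be read from the realizations in \cite{AMS}.  The next lemma is in the spirit of the slice map arguments of \cite{BS}.

\begin{stmt}{Lemma}
Let $S,T$ be separable compact spaces and $A \subset C(S)$, $A' \subset C(T)$ closed subspaces.  Let $G \in C(S \x T)$ be such that $G(\cdot,t) \in A$ and $G(s,\cdot) \in A'$ for all $s,t$.  If $G(s,t) = \langle x_s,y_t\rangle$ for bounded families of vectors in a Hilbert space $\cH$, then $G$ is in the closure of $A \otimes A'$.
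\end{stmt}

\begin{pf}
Project the $x_s$ onto the closed span of the $y_t$, and then the $y_t$ onto the closed span of the new $x_s$.  We may thus assume that both families span dense subspaces of $\cH$.  Then for every $v \in \cH$ the function $s \to \langle x_s,v\rangle$ is in $A$ and the function $t \to \langle v,y_t\rangle$ is in $A'$.  In particular $s \to x_s$ is weakly continuous, so $\cH$ is separable.  If $(v_i)$ is an orthonormal basis, the sums $\sum_{i \le N}\langle x_s,v_i\rangle\langle v_i,y_t\rangle$ are in $A \otimes A'$ and converge to $G$ pointwise and boundedly.  They converge weakly in $C(S \x T)$ by dominated convergence, and the weak closure of a subspace is its norm closure.
\end{pf}

\begin{stmt}{Theorem}
If $f \in \cA_u(\O)$, then $\wt{\p}f$ is in the closure of $\cA_u(\O) \otimes \cA_u(\O)$.  Hence the closure of $\cA_u(\O)$ in $\cA(\O)$ is an infinitesimal bialgebra with coderivation with respect to $\ot$.
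\end{stmt}

\begin{pf}
Let $\s_0,\tau_0 \in \O$.  Up to a permutation, $\s_0^{\oplus N} \oplus \tau_0^{\oplus N}$ is $(\s_0 \oplus \tau_0)^{\oplus N}$.  So the bound for $f$ at $\s_0 \oplus \tau_0$ and linearity in $h$ give $r > 0$ and $M$, independent of $N$, such that
\begin{equation}
\label{eq11}
\|\D f((1+k)\s_0^{\oplus N},(1+k')\tau_0^{\oplus N})[h]\| \le M\|h\| \qquad (\|k\|,\|k'\| < r).
\end{equation}

Put $G = \wt{\p}f$.  We first check that the slices $G^{\tau}_{ij}$ are in $\cA_u(\O)$.  Let $\s_0 \in \O_{m_0}$, $\s = (1+k)\s_0^{\oplus N}$ and $m = Nm_0$.  Let $t_i = I_m \otimes e_i^*: \bC^m \otimes \bC^n \to \bC^m$, where $n$ is the size of $\tau$.  By (\ref{eq3}) and the direct sum property of $G$,
\[
G^{\tau}_{ij}(\s) = \D f(\s,\tau^{\oplus m})[t_i \otimes e_{21}]\,t_j^*.
\]
Then (\ref{eq11}), with $\tau_0 = \tau^{\oplus m_0}$ and $k' = 0$, gives the required bound.  The slices in the other variable are treated in the same way.

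Next, let $U$ and $U'$ be the neighborhoods of $\s_0$ and $\tau_0$ consisting of the points $(1+k)\s_0$ and $(1+k')\tau_0$ with $\|k\|,\|k'\| < r$.  Take $\s_1,\dots,\s_N \in U$, $\tau_1,\dots,\tau_N \in U'$ and $(z_{ab}) \in \fM_N$.  Write $G_{ij,i'j'}$ for the coefficient of $e_{ij} \otimes e_{i'j'}$ in $G$.  The matrix
\[
\D f\Big(\bigoplus_a \s_a,\bigoplus_b \tau_b\Big)[(z_{ab}) \otimes e_{ji'} \otimes e_{21}]
\]
has the entry $z_{ab}G_{ij,i'j'}(\s_a;\tau_b)$ in the position $((a,i),(b,j'))$.  By (\ref{eq11}), Schur multiplication by $(G_{ij,i'j'}(\s_a;\tau_b))_{a,b}$ has norm at most $M$ on $\fM_N$.  By Grothendieck's theorem \cite[Thm.~5.1]{Pi}, a function on $U \x U'$ with this property is of the form $\langle x_{\s},y_{\tau}\rangle$ for bounded families of vectors.

Let $K \subset \O_m$ and $K' \subset \O_n$ be compact.  Finitely many rectangles $U \x U'$ cover $K \x K'$.  So there are finite partitions of $K$ and $K'$ such that each product of pieces lies in one rectangle.  View $G$ as a scalar function on $S \x T$, where $S = K \x \{1,\dots,m\}^2$ and $T = K' \x \{1,\dots,n\}^2$.  Extend the vectors attached to each product of pieces and each choice of indices by zero, and take the direct sum.  This gives a bounded factorization of $G$ on $S \x T$.  The lemma now applies, with $A$ and $A'$ the closures of the restrictions of $\cA_u(\O)$.  The last assertion of the theorem follows from \ref{sec2.4}.
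\end{pf}

\section{Failure of the kernel theorem}
\label{sec7}

\subsection{An affine example}
\label{sec7.1}

By Enflo's theorem \cite{E} there is a Banach space $X$ without the approximation property.  Take $c_i,x_i,y_i$ as in (\ref{eq5}).  Let $N \subset X \oplus X^d$ be the closed span of the $x_i$ and $y_i$, and put $\g((x,y),(x',y')) = y'(x)$.  Then $N$ is separable and, by the Hahn--Banach theorem,
\begin{equation}
\label{eq12}
\sum_i c_i\g(x_i,y_i) = 1, \qquad \sum_i c_i\var(x_i)\psi(y_i) = 0 \quad (\var,\psi \in N^d).
\end{equation}

Both examples use the following construction.  Given $\Xi \in \cA(\O,N)$ and $\zeta \in \cA(\O)$, define $f \in \cA(\O)$ by
\begin{equation}
\label{eq13}
f(\s)_{il} = \sum_{j,k} \g(\Xi(\s)_{ij},\Xi(\s)_{kl})\,\zeta(\s)_{jk}.
\end{equation}
This is the matrix product of $\Xi,\zeta,\Xi$ followed by $\g$, so it is fully matricial.  For affine points $b,b' \in \O_1$, formula (\ref{eq3}) shows that
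\begin{equation}
\label{eq14}
\wt{\p}f(b;b') = \g(\Xi(b),\Xi(b')) \qquad \mbox{if} \quad \zeta\bpm b & 1 \\ 0 & b' \epm = \bpm 0 & 1 \\ 0 & 0 \epm.
\end{equation}

\begin{stmt}{Proposition}
Let $B = \bC 1 \oplus N$, with zero product on $N$, and let $\O = \fM(B)$.  There is $f \in \cA(\O)$, homogeneous of degree three, such that $\wt{\p}f \notin \cA(\O) \ot \cA(\O)$.
\end{stmt}

\begin{pf}
Let $\Xi$ and $\zeta$ be the entrywise coordinate projections of $B$ onto $N$ and $\bC$.  By (\ref{eq14}), $\wt{\p}f = \g$ on $N \x N$.  By (\ref{eq12}), the continuous functional $G \to \sum_i c_i\p_s\p_tG(sx_i;ty_i)|_{s=t=0}$ vanishes on elementary tensors and equals $1$ at $\wt{\p}f$.
\end{pf}

\subsection{A resolvent set over an algebra with the approximation property}
\label{sec7.2}

In the second example $N$ is a quotient of a summand of $B$.  It will appear in the dual of $\cA(\O)$ because certain contour integrals vanish, by Cauchy's theorem applied to disks passing through points at infinity.

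\begin{stmt}{Theorem}
There are separable Banach algebras $B \subset E$ and $Y \in E$ such that $B$ has the bounded approximation property and, for $\O = \wt{\rho}(Y;B)$, some $f \in \cA(\O)$ satisfies $\wt{\p}f \notin \cA(\O) \ot \cA(\O)$.
\end{stmt}

\begin{pf}
{\bf Step 1.} {\em The algebras.}  We use a standard construction (see \cite{JO}).  Let $N_1 \subset N_2 \subset \dots$ be finite-dimensional subspaces with dense union in $N$.  Let $L_1$ be the space of convergent sequences $(w_k)$, $w_k \in N_k$, with the supremum norm.  The limit $\kappa: L_1 \to N$ is onto, and we put $L_0 = \ker\kappa$.  Both $L_1$ and $L_0$ have the bounded approximation property, as is shown by the contractions taking $(w_k)$ to $(w_1,\dots,w_j,w_j,\dots)$ and to $(w_1,\dots,w_j,0,\dots)$ respectively.  Put
\[
E = \bpm \bC & L_1 & L_1 & N \\ 0 & \bC & \bC & \bC \\ 0 & \bC & \bC & \bC \\ 0 & 0 & 0 & \bC \epm, \qquad
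B = \bpm \bC & L_0 & L_1 & 0 \\ 0 & \bC & \bC & \bC \\ 0 & 0 & \bC & 0 \\ 0 & 0 & 0 & \bC \epm.
\]
The product is matrix multiplication, where $\kappa$ is applied to those elements of $L_1$ which land in the position $(1,4)$.  Thus $E$ is a block triangular algebra with diagonal blocks $\bC$, $\fM_2$, $\bC$.  It is a unital Banach algebra for a norm equivalent to the direct sum norm, and an element is invertible iff its diagonal blocks are.  Since $\kappa(L_0) = 0$, the subspace $B$ is a closed subalgebra.  As a Banach space it is $L_0 \oplus L_1 \oplus \bC^6$, so it has the bounded approximation property.

Let $Y = e_{32} - e_{11} - e_{44}$ and $\O = \wt{\rho}(Y;B)$.  By \cite[4.3]{V3}, the point spanned by $\binom{\b}{\d}$ is in $\O$ iff $\d - (I_n \otimes Y)\b$ is invertible, and the resolvent there is $\b(\d - (I_n \otimes Y)\b)^{-1}$.

\medskip
\noindent
{\bf Step 2.} {\em A family of disks.}  For $c,t \in \bC$ and $w \in L_1$ with $cw \in L_0$, put
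\[
m(c,w,t) = \bpm 0 & cw & w & 0 \\ 0 & c & 1 & t \\ 0 & 0 & 0 & 0 \\ 0 & 0 & 0 & 0 \epm \in B.
\]
For $z \ne 0$ the diagonal blocks of $z^{-1}m(c,w,t) - Y$ are $1$, $\bpm c/z & 1/z \\ -1 & 0 \epm$ and $1$.  Hence $z^{-1}m(c,w,t) \in \O_1$.  We claim that
\begin{equation}
\label{eq15}
\oint_{|z|=1} g(z^{-1}m(0,w,t))\,dz = 0 \qquad (g \in \cA(\O),\ w \in L_0).
\end{equation}

Let $w \in L_0$ and $c \ne 0$.  Since $\kappa(w) = 0$, we have $m(c,w,t)^2 = c\,m(c,w,t)$, so that $p = c^{-1}m(c,w,t)$ is an idempotent.  The matrix
\[
\bpm p & 1 - p + c^{-1}zp \\ 1-p & p \epm
\]
is invertible for every $z \in \bC$, and its second column defines an entire curve $\s(z) \in Gr_1(B)$.  For $z \ne 0$ the point $\s(z)$ is the affine point $cz^{-1}p = z^{-1}m(c,w,t)$.  The point $\s(0)$ is in $\O_1$ too, because the diagonal blocks of $p - Y(1-p)$ are $1$, $\bpm 1 & 1/c \\ 0 & 1/c \epm$ and $1$.  By Cauchy's theorem the integral of $g(z^{-1}m(c,w,t))$ over the unit circle vanishes.  Letting $c \to 0$ we get (\ref{eq15}).

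\medskip
\noindent
{\bf Step 3.} {\em A functional which annihilates the tensor square.}  For $w \in L_1$ put
\[
\l_w(g) = \frac{1}{(2\pi i)^3}\iiint_{|z|=|s|=|t|=1} g(z^{-1}m(0,sw,t))\,\frac{dz\,ds\,dt}{s^2t^2}.
\]
This is integration against a measure on $\O_1$ of total variation at most $1$.  The integral in $s$ is a first derivative in the direction of $w$.  So for fixed $g \in \cA(\O)$, the map $w \to \l_w(g)$ is linear and bounded.  By (\ref{eq15}) it vanishes on $L_0$.  Hence $\l_w(g) = \var_g(\kappa w)$ for some $\var_g \in N^d$.

By the open mapping theorem, $x_i$ and $y_i$ lift to null sequences $v_i$ and $w_i$ in $L_1$.  The measures $\l_{v_i}$, $\l_{w_i}$ are all supported in one compact subset of $\O_1$.  Therefore
\[
\ell = \sum_i c_i\,\l_{v_i} \otimes \l_{w_i}
\]
is a continuous functional on $\cA(\O;\O)$.  By (\ref{eq12}),
\[
\ell(g \otimes g') = \sum_i c_i\var_g(x_i)\var_{g'}(y_i) = 0.
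\]

\medskip
\noindent
{\bf Step 4.} {\em The function.}  Let $\Xi \in \cA(\O,N)$ be the $(1,4)$-component of the $E$-valued resolvent $\wt{\cR}(Y;B)$, and let $1 - \zeta$ be its $(1,1)$-component.  Define $f$ by (\ref{eq13}).  If $b,b' \in \O_1$ are affine points with $b_{11} = b'_{11} = 0$, then
\[
\zeta\bpm b & 1 \\ 0 & b' \epm = I_2 - \bpm 1 & 1 \\ 0 & 1 \epm^{-1} = \bpm 0 & 1 \\ 0 & 0 \epm.
\]
So (\ref{eq14}) holds on the support of $\ell$.  Inverting a block triangular matrix gives
\[
\Xi(z^{-1}m(0,sw,t)) = \kappa\left( \bpm 0 & sw/z \epm \bpm 0 & -1 \\ z & 0 \epm \bpm t/z \\ 0 \epm \right) = \frac{st}{z}\kappa(w).
\]
Thus $\l_w(\Xi) = \kappa(w)$ and $\ell(\wt{\p}f) = \sum_i c_i\g(x_i,y_i) = 1$.  Since $\ell$ vanishes on $\cA(\O) \ot \cA(\O)$, the theorem follows.
\end{pf}

\subsection{Remark}
\label{sec7.3} The example shows that the expectation cannot be omitted from Theorem~\ref{sec4.2}.  It also shows that in Theorem~\ref{sec5.3} nuclear $C^*$-algebras cannot be replaced by Banach algebras with the approximation property.  Two questions about $C^*$-algebras are left open.  We do not know whether the nondegeneracy assumption in Theorem~\ref{sec5.3} can be dropped for every nuclear $B$.  Nor do we know whether $\wt{\p}$ can leave the tensor square when $B$ is a $C^*$-algebra.  By Theorem~\ref{sec6.2} this could only happen for a function which is not locally totally bounded.

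\section*{Appendix: Holomorphic functions on an open subset of a Banach space}

In the commutative case the argument of section~\ref{sec3} becomes very short.  The following statement was proved in \cite{AS} for finitely Runge $U$, and in \cite{DM} for separable $X$ with the bounded approximation property.  We do not know of an earlier proof in general.

\begin{stmt}{Theorem}
Let $U$ be any open subset of a complex Banach space $X$ with the approximation property.  Then $\cO(U)$, with the topology of compact convergence, has the approximation property, and $\cO(U \x U') = \cO(U) \ot \cO(U')$ for every open subset $U'$ of a Banach space.
\end{stmt}

\begin{pf}
Let $K \subset U$ and $L \subset \cO(U)$ be compact and let $\e > 0$.  Choose $r > 0$ so that $x+k \in U$ and $|f(x+k) - f(x)| \le \e$ for $x \in K$, $f \in L$, $\|k\| < r$.  Let $u$ be an operator of finite rank with $\|ux-x\| \le r/2$ on $K$.  For $f \in L$ we have $\|f \circ u - f\|_K \le \e$ and, by the Cauchy inequalities,
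\[
f(ux) = \sum_{j \ge 0}\frac{1}{j!}d^jf(x)[ux-x,\dots,ux-x]
\]
uniformly on $K$.  Every term is holomorphic on all of $U$.  Hence $f \circ u|_K$ is a uniform limit of restrictions of elements of $\cO(U)$.  Step~3 of the proof of Theorem~\ref{sec3.2} now applies, with $q = u$, $W = U \cap uX$ and $\theta$ the inclusion of $W$ in $U$.  The last assertion follows as in Lemma~\ref{sec2.5}.
\end{pf}

\end{document}
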